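\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\begin{center}
{\Large A short proof of a polynomial isoperimetric inequality\\[3pt] for 3-free Artin groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract}

{\it\noindent
Juh\'asz proved that $n^6$ is an isoperimetric function for every Artin group in whose defining graph the label 3 does not occur. We give a short elementary proof, which yields the bound $n^3/8$. The Cayley graph is built one sphere at a time. The only result we quote is the description of the geodesics in 2-generated Artin groups.}

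\section*{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $X$, whose edges are labelled by integers greater than 1. For distinct $a,b\in X$ write $m_{ab}$ for the label of the edge between $a$ and $b$, and put $m_{ab}=\infty$ if there is no such edge. The \emph{Artin group} $A=A(\Gamma)$ has the presentation
\[\tag{I}
\mathcal P(\Gamma)=\big\langle\, X \ \big|\ \underbrace{aba\cdots}_{m_{ab}}\,(\underbrace{bab\cdots}_{m_{ab}})^{-1}\ \text{ for each edge }\{a,b\}\,\big\rangle .
\]
It is \emph{3-free} if no label equals 3. Examples are the right angled Artin groups (all labels are 2), the even ones (all labels are even) and those of extra-large type (all labels are at least 4).

If a word $W$ represents 1 in $A$, let $\Area(W)$ be the least $k$ such that $W$ is freely equal to a product of $k$ conjugates of relators from (I) and their inverses. Let $|W|$ be the length of $W$. A function $f$ is an \emph{isoperimetric function} for $\mathcal P(\Gamma)$ if $\Area(W)\le f(|W|)$ for all such $W$. Quadratic isoperimetric functions exist for Artin groups of spherical type \cite{Ta}, of large type \cite{HR} and of FC type \cite{HO}. For 3-free Artin groups Juh\'asz \cite{J} obtained $n^6$. We prove his theorem in the following sharper form.

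\subsection*{Main Theorem}

{\it Let $A(\Gamma)$ be a 3-free Artin group. Then $\Area(W)\le |W|^3/8$ for every word $W$ which represents 1. In particular, $n^6$ is an isoperimetric function for $\mathcal P(\Gamma)$.}

\medskip
Juh\'asz expects that the exponent can be lowered to 2. We do not prove this.

\begin{cor}
The word problem is solvable in 3-free Artin groups, and so in even Artin groups.
\end{cor}

The proof in \cite{J} rests on small cancellation theory for relative presentations and on a simultaneous induction over several theorems about diagrams. The Corollary is also due to Blasco-Garc\'ia, Cumplido and Morris-Wright \cite{BCM}, who extended a rewriting method of Holt and Rees \cite{HR}; a larger class of groups is treated in \cite{BCHMR}. Counting the relators used by their algorithm gives another route to a polynomial bound. That route depends on the correctness of the algorithm, which is proved by a long analysis of overlapping sequences of rewriting moves.

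Our proof needs neither diagrams nor that analysis, but it borrows several ideas. Shortening a word by a chain of moves in two generators comes from \cite{HR}. Isolating 2-generated subwords by commutations comes from \cite{BCM}, and Theorem C below is a counterpart of the reduction step of that paper. The outward construction in Section 3 is modelled on the construction of buildings by Ronan \cite{R} and by Ronan and Tits \cite{RT}. The gate property (G2) is classical for Coxeter groups; for Artin groups of sufficiently large type compare \cite{HHRS}. What is new is the use of this property as an induction hypothesis for 3-free Artin groups, together with the short argument for Theorem A which drives the induction.

\subsection*{Outline of the proof of the Main Theorem}

From now on $A$ is 3-free. We assume $|X|\ge2$, as otherwise there is nothing to prove.

A \emph{letter} is an element of $X\cup X^{-1}$. The letters $a^{\pm1}$ have \emph{name} $a$ and are called \emph{$a$-letters}. We say that two letters \emph{commute} only when they have distinct names $a,b$ with $m_{ab}=2$. A letter commutes with a word, or with a set of generators, if it commutes with each of its members. To \emph{shuffle} a word is to interchange adjacent commuting letters, any number of times. We say that $u$ can be changed into $v$ \emph{at cost at most $k$} if $u=v$ in $A$ and $\Area(uv^{-1})\le k$. The costs of successive changes of subwords add up. One interchange costs at most 1, and free reduction costs nothing.

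A \emph{pair} is a two-element subset $P=\{a,b\}$ of $X$, and $m_P=m_{ab}$. Letters with names in $P$ are \emph{$P$-letters}, and words in them are \emph{$P$-words}. Let $A_P$ be the Artin group on $P$ alone; we do not assume that it embeds in $A$. For $h\in A_P$ let $|h|$ be its word length. Let $\|h\|$ be the least number of \emph{syllables} (maximal powers of one letter) in a geodesic word for $h$.

We consider graphs whose oriented edges are labelled by letters, reverse edges having inverse labels. A \emph{$P$-component} is a connected component of the subgraph formed by all the vertices and by the edges labelled by $P$-letters.

\begin{introdef}[gated graphs]
Let $N\in\{0,1,2,\dots,\infty\}$. A \emph{gated graph of radius $N$} is a labelled graph in which each vertex $g$ has an integer \emph{height} $|g|$, $0\le |g|\le N$, such that the following hold.
\begin{itemize}
\item[(G1)] Exactly one vertex $o$ has height 0. Every other vertex has a neighbour of smaller height.
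\item[(G2)] For every pair $P$, each $P$-component $C$ has a vertex $q$, its \emph{gate}, and a label-preserving isomorphism $g\mapsto g^P$ from $C$ onto the ball of radius $N-|q|$ about 1 in the Cayley graph of $A_P$, such that $|g|=|q|+|g^P|$ for all $g\in C$.
\end{itemize}
\end{introdef}

Here a ball includes all the edges between its vertices. By (G2), at most one edge with a given label leaves a vertex $g$, and exactly one does if $|g|<N$. We write $gu$ for the terminal vertex of the path from $g$ labelled $u$, when this path exists. The relators have even length, so the heights of adjacent vertices differ by exactly 1.

\begin{introdef}[spellings]
A path is \emph{ascending} if each of its edges raises the height. A word \emph{ends} $g$ if it labels an ascending path with terminal vertex $g$. A \emph{spelling} of $g$ is the label of an ascending path from $o$ to $g$.
\end{introdef}

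The main tool says that, up to commutations, all but at most one syllable of $g^P$ can be seen at the end of every spelling of $g$.

\begin{thmA}
Let $g$ be a vertex of a gated graph and let $P$ be a pair with $m_P\ne2$.
\begin{itemize}
\item[(a)] Every spelling of $g$ can be shuffled into a word $w_0u$, where $u$ is a $P$-word and $\|(ow_0)^P\|\le1$. At most $|w_0|\,|u|$ interchanges are needed.
\item[(b)] If $\|g^P\|\ge3$, then a letter which ends $g$ is a $P$-letter or commutes with $P$.
\end{itemize}
\end{thmA}

Part (b) allows us to add one more sphere to a gated graph of finite radius, and part (a) controls the cost of rewriting. This gives the next two theorems.

\begin{thmB}
There is a gated graph of infinite radius.
\end{thmB}

In such a graph every relator labels a closed path at every vertex, by (G2). Hence $gu$ depends only on $g$ and on the element of $A$ represented by $u$.

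\begin{thmC}
In a gated graph of infinite radius, let $w$ be a spelling of $g$ and let $x$ be a letter which ends $g$. Then $w$ can be changed, at cost at most $|g|^2$, into a spelling of $g$ whose last letter is $x$.
\end{thmC}

\subsection*{Proof of the Main Theorem}

Let $W=x_1\cdots x_n$ represent 1. In the graph of Theorem B put $g_i=ox_1\cdots x_i$, so that $g_0=g_n=o$. The height changes by $\pm1$ at each step. Hence it goes down exactly $n/2$ times and never exceeds $n/2$.

We change the prefixes $x_1\cdots x_i$, one after the other, into spellings $w_i$ of $g_i$, starting with the empty word $w_0$. If $|g_{i+1}|>|g_i|$, take $w_{i+1}=w_ix_{i+1}$. Otherwise $x_{i+1}^{-1}$ ends $g_i$. By Theorem C we can change $w_i$ into a spelling $w_{i+1}x_{i+1}^{-1}$ at cost at most $(n/2)^2$, and then cancel $x_{i+1}^{-1}x_{i+1}$. The last word $w_n$ is a spelling of $o$, so it is empty. Thus $\Area(W)\le (n/2)^3$. \hfill$\Box$

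\medskip
Section 1 collects basic facts on 2-generated Artin groups and on gated graphs. Theorems A, B and C are proved in Sections 2, 3 and 4, respectively.

\section{Preliminary Results}

\subsection*{2-generated Artin groups}

Fix a pair $P=\{a,b\}$ and write $m=m_P$. A word is \emph{positive alternating} if it has the form $aba\cdots$ or $bab\cdots$, and \emph{negative alternating} if its inverse has this form. A $P$-word \emph{ends} $h\in A_P$ if it is a suffix of a geodesic word for $h$. Clearly
\[\tag{1}
\|h\|\le \|hu^{-1}\|+s\qquad\text{if a word $u$ with $s$ syllables ends $h$.}
\]

\begin{theorem}[Mairesse and Math\'eus {\cite[Proposition 4.3]{MM}}]\label{MM}
Let $3\le m<\infty$ and let $w$ be a freely reduced $P$-word. Let $p(w)$ be the minimum of $m$ and the greatest length of a positive alternating subword of $w$. Define $n(w)$ in the same way, using negative alternating subwords. Then $w$ is geodesic in $A_P$ if and only if $p(w)+n(w)\le m$.
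\end{theorem}

The move in part (c) of the next lemma is the length reducing $\tau$-move of \cite{HR,CHR}.

\begin{lemma}\label{dih}
The following hold in $A_P$.
\begin{itemize}
\item[(a)] If $x$ is a letter and $uxv$ is geodesic, then so is $uxxv$.
\item[(b)] If two distinct letters end $h$, then their names are distinct and $\|h\|\ge m$.
\item[(c)] A non-geodesic $P$-word $w$ can be changed, at cost at most $|w|$, into a $P$-word of length at most $|w|-2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m=2$ or $m=\infty$, then $A_P$ is free abelian or free and the statements are clear. Let $3\le m<\infty$.

(a) Doubling a letter keeps a word freely reduced and does not alter $p$ or $n$.

(b) Let $x\ne y$ end $h$, and let $ux$ be a geodesic word for $h$. The word $uxy^{-1}$ is not geodesic, so $y^{-1}\ne x$ by (a). Thus the names differ. Now let $w$ be any geodesic word for $h$. By symmetry we may assume that its last letter is not $y$. Then $wy^{-1}$ is freely reduced and not geodesic, so $p(wy^{-1})+n(wy^{-1})>m$. Hence $p(w)+n(w)\ge m$. The letters of a positive and of a negative alternating subword all lie in different syllables, so $w$ has at least $m$ syllables.

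(c) We may assume that $w$ is freely reduced. Then it has a subword $\alpha\xi\beta$, where $\alpha$ and $\beta$ are alternating of opposite signs, $|\alpha|,|\beta|\le m$ and $|\alpha|+|\beta|>m$. Inverting all the generators preserves costs, so we may take $\alpha$ positive. The symbol $\Delta$ will stand for either of the two positive alternating words of length $m$. Passing from one to the other costs 1.

The word $\alpha$ is freely equal to $\alpha'\Delta$ with $|\alpha'|=m-|\alpha|$. For each $P$-letter $x$ we can change $\Delta x$ into $x'\Delta$, with $x'$ a letter, at cost at most 1. Indeed, only free equalities are needed once we pass to the $\Delta$ which does not end in $x$ (if $x$ is positive) or which ends in $x^{-1}$ (if $x$ is negative). Finally, at cost at most 1, we can change $\Delta\beta$ into a word $\beta'$ of length $m-|\beta|$. So $\alpha\xi\beta$ becomes $\alpha'\xi'\beta'$, with $|\xi'|=|\xi|$, at cost at most $|\xi|+1$. The length drops by $2(|\alpha|+|\beta|-m)\ge2$.
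\end{proof}

\subsection*{Gated graphs}

Consider a gated graph of any radius. By (G1), every word which ends $g$ is a suffix of a spelling of $g$. By (G2), a $P$-word ends $g$ if and only if it ends $g^P$. Also, $(gu)^P=g^Pu$ whenever $u$ is a $P$-word and $gu$ is defined.

\begin{lemma}\label{basic}\leavevmode
\begin{itemize}
\item[(a)] If two distinct letters end $g$, then their names form a pair $P$, and $\|g^P\|\ge m_P$.
\item[(b)] Let the letter $x$ commute with the word $u$, let $gu$ be defined, and let $k\ge1$. If $x^k$ ends one of $g$ and $gu$, then it ends both, and $gx^{-k}u=gux^{-k}$.
\item[(c)] Shuffling the label of an ascending path gives the label of an ascending path with the same endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{dih}(b) to a pair which contains both names. It suffices to prove (b) when $u$ is one letter, and (c) for one interchange. Each statement then concerns a single $P$-component with $m_P=2$. This is a ball $\{(i,j):|i|+|j|\le\rho\}$ in $\mathbb Z^2$, with height $|i|+|j|$ plus a constant, and there both statements are evident.
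\end{proof}

\section{Shuffles and the proof of Theorem A}

We follow individual occurrences of letters through a shuffle. Two letters which do not commute always keep their relative order.

By (1), the word $u$ in part (a) has at least $\|g^P\|-1$ syllables. Part (b) for a vertex $g$ follows from part (a) for $g$. Indeed, apply (a) to a spelling whose last letter is the given letter $z$. Then $u$ contains both names in $P$, and if $z$ is not a $P$-letter, every letter of $u$ has passed it.

We prove (a) by induction on $|g|$, for all pairs at once. Let $w$ be a spelling of $g$. If $\|g^P\|\le1$, take $u$ empty. Otherwise it suffices to find a $P$-letter of $w$ which commutes with everything to its right. We then move it to the end and apply the induction hypothesis to the rest of the word. The moved letter passes no $P$-letter, so it passes at most $|w_0|$ letters.

Since $\|g^P\|\ge2$, we can write $P=\{a,b\}$ so that some word $yx^k$ ends $g$, where $k\ge1$, $x$ is an $a$-letter and $y$ is a $b$-letter. Let $\gamma$ be the longest suffix of $w$ which commutes with $a$, and put $f=g\gamma^{-1}$. By Lemma \ref{basic}(b), $x^k$ ends $f$. Hence $f\ne o$, and $w=w_1t\gamma$ for some letter $t$ which does not commute with $a$. If $t=x$ we are done, so let $t\ne x$.

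Both $t$ and $x$ end $f$. By Lemma \ref{basic}(a), $t$ has a name $d\ne a$, and $\|f^Q\|\ge m_Q$ for $Q=\{a,d\}$. Since $A$ is 3-free, $m_Q\ge4$. Put $r=fx^{-k}$. By (1) and Lemma \ref{basic}(b),
\[
\|r^Q\|\ge3,\qquad \text{$\gamma$ labels an ascending path from $r$ to $gx^{-k}$},\qquad \text{$y$ ends $r\gamma$}.
\]
Note that $\gamma$ contains no letter with name $a$, $b$ or $d$.

\medskip\noindent{\bf Claim.} {\it $\gamma$ commutes with $b$.}

\smallskip
Suppose not. Let $\gamma_1$ be the longest prefix of $\gamma$ whose last letter does not commute with $b$. Let $c$ be the name of that letter and put $R=\{b,c\}$. By Lemma \ref{basic}(b), $y$ ends $r\gamma_1$. So does a $c$-letter, and therefore $\|(r\gamma_1)^R\|\ge m_R\ge4$.

Choose a spelling $w_2v$ of $r$ in which $v$ is a $Q$-word with at least three syllables. We have $|r\gamma_1|<|g|$. By induction, $w_2v\gamma_1$ can be shuffled so that it ends in an $R$-word $u'$ with at least three syllables. In $u'$ some $c$-letter $z$ precedes some $b$-letter. We look at where these letters were in $w_2v\gamma_1$.

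No $a$-letter goes into $u'$. Hence
\[\tag{$*$}
\text{a $b$-letter which goes into $u'$ lies to the right of every $a$-letter.}
\]
Since $v$ contains an $a$-letter and $\gamma_1$ contains no $b$-letter, the $b$-letters of $u'$ come from $v$. In particular $d=b$. The letter $z$ precedes one of them and $c\notin Q$, so $z$ comes from $w_2$. Consequently all the $b$-letters of $v$ stay to the right of $z$ and go into $u'$. But $v$ has at least three syllables, so one of its $b$-letters precedes an $a$-letter. This contradicts $(*)$ and proves the Claim.

\medskip
By the Claim and Lemma \ref{basic}(b), $y$ ends $r$. Apply part (b) of the Theorem to $r$ and $Q$, as we may by induction. Since $y$ does not commute with $a$, it is a $Q$-letter, so $d=b$. Thus $t$ is a $P$-letter, and it commutes with $\gamma$ by the Claim. \hfill$\Box$

\section{The graphs $B_N$ and the proof of Theorem B}

A single vertex is a gated graph $B_0$ of radius 0. Given a gated graph $B_N$ of finite radius $N$, we shall extend it to one of radius $N+1$.

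A \emph{slot} of $B_N$ is a couple $(g,x)$, consisting of a vertex and a letter, such that $gx$ is undefined. In that case $|g|=N$, and $|g^Px|=|g^P|+1$ for every pair $P$ which contains the name of $x$.

\begin{definition}
Two distinct slots $(g,x)$ and $(g',y)$ are \emph{partners} if, for some pair $P$ containing the names of $x$ and $y$, the vertices $g$ and $g'$ lie in the same $P$-component and $g^Px=(g')^Py$ in $A_P$.
\end{definition}

For partners we have $x\ne y$, since otherwise $g=g'$. Both letters end $g^Px$, so Lemma \ref{dih}(b) shows that
\[\tag{2}
\text{$P$ consists of the names of $x$ and $y$, and }\ \|g^Px\|\ge m_P.
\]
When $m_P=2$ we have $A_P=\mathbb Z^2$, and $y$ ends $g^P$ because it ends $g^Px$. Hence
\[\tag{3}
\text{if $x$ and $y$ commute, then $y$ ends $g$ and $g'=gy^{-1}x$.}
\]

\begin{lemma}\label{trans}
Two distinct partners $(g',y)$ and $(g'',z)$ of a slot $(g,x)$ are partners of each other.
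\end{lemma}

\begin{proof}
Let $a,b,c$ be the names of $x,y,z$. By (2), $a\ne b$ and $a\ne c$. If $b=c$, the two slots would be partners through the pair $\{a,b\}$, contrary to (2). So the three names are distinct. Put $Q=\{b,c\}$.

\smallskip\noindent{\bf Case 1.} \emph{$a$ commutes with $b$ and with $c$.} By (3), $y$ and $z$ end $g$, and $g'=gy^{-1}x$, $g''=gz^{-1}x$. Let $q$ be the gate of the $Q$-component of $g$, and let $uy$ and $vz$ be geodesic words for $g^Q$. Then $ux$ and $vx$ label ascending paths from $q$ to $g'$ and to $g''$. By Lemma \ref{basic}(c), $g'=(qx)u$ and $g''=(qx)v$. So $g'$ and $g''$ lie in the same $Q$-component, and
\[
(g')^Qy=(qx)^Quy=(qx)^Qvz=(g'')^Qz .
\]

\smallskip\noindent{\bf Case 2.} \emph{$a$ does not commute with one of them, say with $b$.} Put $P=\{a,b\}$, so that $m_P\ge4$. We show first that $c$ commutes with $P$. Take $k\ge0$ maximal such that $x^k$ ends $g$, and put $r=gx^{-k}$. By (1) and (2),
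\[
\|r^P\|\ge m_P-1\ge3\qquad\text{and}\qquad \|r^{\{a,c\}}\|\ge m_{ac}-1\ge1 .
\]
So some $a$-letter or $c$-letter ends $r$. It is not $x$, by the choice of $k$. It is not $x^{-1}$, because $|r^Px|>|r^P|$. Hence a $c$-letter ends $r$, and $c$ commutes with $P$ by Theorem A(b).

Now (3) shows that $z$ ends $g$ and $g''=gz^{-1}x$. Let $u$ be a $P$-word with $gu=g'$. Since $g^Px=(g')^Py$, we have $x=uy$ in $A_P$. By Lemma \ref{basic}(b), $z$ ends $g'$ and $g'z^{-1}=gz^{-1}u$. This vertex has height $N-1$, so $g'z^{-1}y$ is defined, and (G2) gives
\[
g'z^{-1}y=(gz^{-1})uy=(gz^{-1})x=g''.
\]
So $g'$ and $g''$ lie in the same $Q$-component, and $(g'')^Qz=(g')^Qz^{-1}yz=(g')^Qy$.
\end{proof}

\subsection*{Proof of Theorem B}

By Lemma \ref{trans}, being equal or partners is an equivalence relation on slots. Form $B_{N+1}$ by adding to $B_N$ one vertex of height $N+1$ for each class, and, for each slot $(g,x)$ in the class, an edge labelled $x$ from $g$ to that vertex. Clearly (G1) holds.

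To check (G2), fix a pair $P$. Let $C$ be a $P$-component of $B_N$, identified with a ball in the Cayley graph of $A_P$. The slots $(g,x)$ with $g\in C$ and $x$ a $P$-letter correspond to the edges which leave this ball. By (2), two slots with $P$-letters are equivalent exactly when they belong to the same $P$-component and the corresponding edges have the same outer endpoint. No edge of the Cayley graph joins two vertices of the same sphere. Hence $C$ grows into a copy of the next ball, with the same gate, and distinct $P$-components stay distinct. A new vertex which meets no edge labelled by a $P$-letter is a $P$-component by itself, and is its own gate.

Thus $B_{N+1}$ is a gated graph of radius $N+1$. The gates and the maps $g\mapsto g^P$ persist from each stage to the next, so the union of $B_0\subset B_1\subset\cdots$ is a gated graph of infinite radius. \hfill$\Box$

\section{The proof of Theorem C}

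We use induction on $n=|g|$. Let $y$ be the last letter of $w$; we may assume that $y\ne x$.

Suppose that $x$ and $y$ commute. Then $x$ ends $gy^{-1}$, by Lemma \ref{basic}(b). By induction we bring $x$ to the position just before $y$, and then we interchange the two letters. The cost is at most $(n-1)^2+1\le n^2$.

Otherwise, by Lemma \ref{basic}(a), the names of $x$ and $y$ form a pair $P$ with $\|g^P\|\ge m_P\ge4$. We change $w$ in three steps.

\begin{enumerate}
\item Shuffle $w$ into $w_0u$ as in Theorem A(a), and put $k=|u|$. Then $k\ge3$, and the cost is at most $k(n-k)$. We have $(ow_0)^P=t^i$ for some $P$-letter $t$ and some $i\ge0$, and $t^iu$ is a geodesic word for $g^P$.

\item If $i=0$, put $v=u$. If $i\ge1$, put $v=tu$ and use the induction hypothesis to change $w_0$ into a spelling whose last letter is $t$. This costs at most $(n-k)^2$. In both cases we now have a spelling of $g$ with suffix $v$.

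\item Since $x$ ends $g^P$, the word $t^iux^{-1}$ is not geodesic in $A_P$. By Lemma \ref{dih}(a), neither is $vx^{-1}$. By Lemma \ref{dih}(c) we can change $vx^{-1}$ into a word $v'$ with $|v'|\le|v|-1$, at cost at most $k+2$. At the same cost, replace $v$ by $v'x$.
\end{enumerate}

The resulting word has last letter $x$, has length at most $n$, and labels a path from $o$ to $g$. As $|g|=n$, it is a spelling of $g$. The total cost is at most
\[
k(n-k)+(n-k)^2+k+2=n^2-k(n-1)+2\le n^2 .
\]
This proves Theorem C, and with it the Main Theorem. \hfill$\Box$

\begin{rem}
The proof of the Main Theorem shows that every word $W$ with $oW=o$ represents 1 in $A$. Hence the graph of Theorem B is the Cayley graph of $A$, and the height is the word length. In particular, for every pair $P$, each coset $gA_P$ has a unique shortest element $q$, and $|qh|=|q|+|h|$ for all $h\in A_P$.
\end{rem}

\end{document}
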